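\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\SU}{SU}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sW}{\mathsf{W}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}

\begin{document}
\title{Langlands Duality and Poisson-Lie Duality\\ via Spectra of Quantum Cluster Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
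\maketitle

\begin{abstract}
Let $K$ be a compact simply connected Lie group with complexification $G$. Alekseev, Berenstein, Hoffman and Li identified the Bohr-Sommerfeld lattice of the partial tropicalization of the Poisson-Lie dual $K^*$ with the integral Berenstein-Kazhdan cone of the Langlands dual $G^\vee$. We strengthen this equality of lattices to a spectral theorem. The quantized cluster variables of $K^*$ act on the irreducible $U_q(\mathfrak g)$-modules $V_\lambda$. As $q\to0$, the logarithms of their moduli become commuting operators with simple joint spectrum, and this spectrum is the Bohr-Sommerfeld lattice. The eigenvector at a lattice point is the canonical basis vector labeled by the corresponding point of the Langlands dual cone. The phases become the lattice translations prescribed by the Poisson bracket.

The result holds in all types, for all cluster seeds, and for all dominant weights, including singular ones. The estimates are uniform in $\lambda$, and the orders of the errors in the eigenvalues and in the phases are optimal.
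\end{abstract}

\tableofcontents

\section{Introduction}

Let $K$ be a compact simply connected Lie group with complexification $G$. The irreducible $G$-modules $V_\lambda$ are reflected in two different dual groups. On the Langlands dual group $G^\vee$, the potential of Berenstein and Kazhdan \cite{BK} cuts out an integral cone $\mathcal C^{G^\vee}$ whose points label the canonical bases of all $V_\lambda$. The Poisson-Lie dual group $K^*$ has a partial tropicalization $PT(K^*)=\mathcal C^G(\R)\times(S^1)^m$, introduced in \cite{ABHL1}. It is obtained by writing the variables of a cluster as $\Delta_k=e^{s\xi_k-\sqrt{-1}\varphi_k}$ and letting $s\to-\infty$. The limiting Poisson bracket is constant, with actions $\xi_k$ and angles $\varphi_k$, and it defines a Bohr-Sommerfeld lattice $\Lambda=\bigsqcup_\lambda\Lambda_\lambda$. The main theorem of Alekseev, Berenstein, Hoffman and Li \cite{ABHL2} is that their comparison map $\psi$ satisfies
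\begin{equation}\label{old}
\psi(\Lambda)=\mathcal C^{G^\vee}.
\end{equation}

Equation \eqref{old} compares two sets of lattice points, and no operator on $V_\lambda$ appears in it. The Bohr-Sommerfeld rule predicts more. The points of $\Lambda_\lambda$ should be the joint eigenvalues of the quantized actions on $V_\lambda$, and the quantized angles should move one eigenvector to another. In view of \eqref{old}, the eigenvectors should form the canonical basis. In this paper we prove that all of this is true.

The algebra of functions on $K^*$ is quantized by $U_q(\mathfrak g)$, and with $q=e^s$ the tropical limit is the crystal limit $q\to0$. Each cluster variable has a quantum counterpart $\widehat\Delta_k\in U_q(\mathfrak g)$. We choose an operator ordering $\sH_k\in U_q(\mathfrak g)$ for $|\Delta_k|^2$ and put
\[
\widehat\xi_k=\tfrac12\log_q\sH_k,\qquad \Theta_k=\sH_k^{-1/2}\widehat\Delta_k .
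\]
Our main result is Theorem \ref{main}. It says that the eigenvalues of $\sH_k$ on $V_\lambda$, counted with multiplicity, are
\[
q^{2\xi_k}\big(1+O(q^2)\big),\qquad \xi\in\Lambda_\lambda .
\]
Moreover, there is a basis $\{v_\xi\}_{\xi\in\Lambda_\lambda}$ which diagonalizes the spectral projections of all the $\sH_k$ up to $O(q)$ in operator norm, and which satisfies
\[
\Theta_kv_\xi=v_{\xi+\delta_k}+O(q),\qquad \delta_k=\big(-\{\xi_j,\varphi_k\}\big)_j .
\]
Here $v_{\xi+\delta_k}=0$ if $\xi+\delta_k$ leaves the cone. The vector $v_\xi$ is asymptotic to the canonical basis vector with Berenstein-Kazhdan label $\psi(\xi)$. Thus $\psi$ is the map which sends a joint eigenvalue to its eigenvector, and \eqref{old} is what remains of the theorem when one keeps only the index sets.

The seed is arbitrary, $\lambda$ may be singular, and $\xi$ may lie on the boundary of the cone. The constants depend on the seed, but not on $\lambda$ or $\xi$. So for one fixed small $q$ the estimates hold in all irreducible modules at once. The two displayed error terms cannot be improved.

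For $U(n)$, Guillemin and Sternberg \cite{GS} matched the Bohr-Sommerfeld fibers of the Gelfand-Zeitlin system with the Gelfand-Zeitlin basis. The limit $q\to0$ of that basis was studied in \cite{DJM}, and the system was obtained as a tropical limit in \cite{ALL}. For general $K$, the work following \cite{ABHL2} has developed the classical side. Partial tropicalizations for arbitrary seeds and large action-angle charts were constructed in \cite{AHLL}. Hoffman and Lane \cite{HL} built integrable systems on $\mathfrak k^*$ whose integral points are indexed by crystals. On the algebraic side, Kashiwara and Kim \cite{KK} in symmetric types, and Qin \cite{Qin} in general, described the leading term of the product of a cluster variable with a dual canonical basis element of $U_q(\mathfrak n_-)$. These are the results closest to ours, and Qin's theorem is an input to the proof. They are formal in $q$ and concern one basis element at a time, whereas we need adjoints, spectra on $V_\lambda$, and uniform bounds. The crystal limit of the algebra of functions on $K$, as opposed to $K^*$, is treated in \cite{MY}.

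The proof has three ingredients. A Wick-type identity expresses $\sH_k$ through multiplication in $U_q(\mathfrak n_-)$. A quantum trace compares the inner products of $V_\lambda$ and $U_q(\mathfrak n_-)$ uniformly in $\lambda$. The main step is an almost isometric embedding of $U_q(\mathfrak n_-)$ into $\ell^2(\Z^m)$ which turns all variables of a given cluster into exact weighted shifts. For the initial seed we construct it in the manner of a wave operator in scattering theory. We mutate it using the quantum exponential function of Woronowicz \cite{Wor}. The idea of implementing mutations by unitary quantum dilogarithms is that of Fock and Goncharov \cite{FG}; for real $q$ compare \cite{GT}.

Section \ref{s:back} collects the facts we quote. In Section \ref{s:BS} we write the Bohr-Sommerfeld points in terms of Lusztig data, and in Section \ref{s:ops} we define the operators. The embedding is constructed in Section \ref{s:str}. The main theorem is stated and proved in Section \ref{s:main}. Appendix \ref{s:ex} contains two examples, which show that the estimates are sharp.

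\section{Background on Seeds and Quantum Groups}\label{s:back}

Let $\alpha_i,\omega_i$, $i\in[1,r]$, be the simple roots and fundamental weights, $P$ the weight lattice, and $\rho=\sum\omega_i$. Fix an invariant form for which the numbers $d_i=(\alpha_i,\alpha_i)/2$ are positive integers, and use it to identify $\mathfrak h$ with $\mathfrak h^*$. The numbers called $d_i$ in \cite{ABHL2} are proportional to our $d_i^{-1}$. Put $q_i=q^{d_i}$ and $[n]_+=\max(n,0)$. Groups which are not simply connected are covered by restricting the set of highest weights.

We write $O(q^j)$ for a number, vector or operator of norm at most $Cq^j$ for $0<q<q_0$. \emph{The constants $C$ and $q_0$ depend only on $\mathfrak g$, the form, and the reduced word and mutation sequence which define the seed.} We often use the following elementary fact. If two subspaces have the same finite dimension, and every unit vector of the first is within $\epsilon<1$ of the second, then their orthogonal projections differ by at most $\epsilon$.

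\subsection{Seeds}

Fix a reduced word $\ii=(i_1,\dots,i_m)$ for $w_0$. Put $u_k=s_{i_1}\cdots s_{i_k}$ and $\beta_k=u_{k-1}\alpha_{i_k}$. Let $I=[-r,-1]\cup[1,m]$, and for $k<0$ put $i_k=-k$, $u_k=e$. The minors $\Delta_k=\Delta_{u_k\omega_{i_k},\omega_{i_k}}$, $k\in I$, form the initial seed $\sigma(\ii)$ of $G^{w_0,e}$, see \cite{BFZ}. By a \emph{seed} $\sigma$ we mean a seed obtained from $\sigma(\ii)$ by a fixed sequence of mutations. We denote its variables again by $\Delta_k$ and its exchange matrix by $M$. The exchange relations are homogeneous for the left and right torus actions. Let $\kappa_k\in\frac12P$ be half the sum of the left and right weights of $\Delta_k$.

Let $\Gamma=\Z^m$, with standard basis $\epsilon_l$. Define a linear map $g\mapsto|g|$ and a skew form $\Omega$ on $\Gamma$ by
\[
|\epsilon_l|=\beta_l,\qquad \Omega(\epsilon_j,\epsilon_l)=\tfrac12(\beta_j,\beta_l)\quad(j<l).
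\]
Note that
\begin{equation}\label{parity}
\Omega(g,h)\equiv\tfrac12(|g|,|h|)\pmod\Z .
\end{equation}
To each seed we attach a basis $g_1,\dots,g_m$ of $\Gamma$, and we put $g_k=0$ for $k<0$. For the initial seed,
\[
g_k=\sum_{1\le l\le k,\ i_l=i_k}\epsilon_l,\qquad |g_k|=\omega_{i_k}-u_k\omega_{i_k},\qquad \kappa_k=\tfrac12(\omega_{i_k}+u_k\omega_{i_k}).
\]
Since $u_{l-1}\omega_i-u_l\omega_i=\delta_{i,i_l}\beta_l$ and $(u_{l-1}\omega_i+u_l\omega_i,\beta_l)=0$, in this seed
\begin{equation}\label{omegainit}
\Omega(g_k,\epsilon_l)=(\kappa_k,\beta_l)\ \text{ for } l\le k,\qquad
\Omega(g_k,\epsilon_l)=\tfrac12(|g_k|,\beta_l)\ \text{ for } l>k .
\end{equation}
Mutation in direction $k$ replaces $g_k$ by $g_k'=-g_k+\sum_j[-M_{jk}]_+g_j$, and $\kappa_k$ changes by the same rule. For exchangeable $k$ put $p_k=\sum_jM_{jk}g_j$. With the appropriate choice of the overall sign of $M$, the pair $(\Omega,M)$ is compatible in every seed \cite{BZ05,GY}:
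\begin{equation}\label{compat}
|p_k|=0,\qquad \Omega(g_j,p_k)=d_{i_k}\delta_{jk}.
\end{equation}
To the mutation in direction $k$ we associate the bijection
\begin{equation}\label{tau}
\tau\colon\Gamma\to\Gamma,\qquad \tau(g)=g+[n(g)]_+\,p_k ,
\end{equation}
where $n(g)=\Omega(g,p_k)/d_{i_k}$ is the coefficient of $g_k$ in $g$. Note that $n(p_k)=0$.

The quantum torus has the basis $X^g$, $g\in\Gamma$, and the product $X^gX^h=q^{\Omega(g,h)}X^{g+h}$. We identify a function $f$ on $\Gamma$ with the formal sum $\sum f(g)X^g$. Thus the quantum torus acts on all functions by left multiplication, and the $X^g$ form the standard orthonormal basis of $\ell^2(\Gamma)$.

\subsection{Canonical and PBW Bases}

Let $0<q<1$. We work over $\R$. The algebra $U_q(\mathfrak g)$ has generators $E_i,F_i,K_\mu$ with $\mu\in\frac12P$, where $K_\mu$ acts by $q^{(\mu,\nu)}$ in weight $\nu$. For dominant $\lambda\in P$, the module $V_\lambda$ has an inner product with $E_i^*=F_i$ and $K_\mu^*=K_\mu$. Let $\eta_\lambda$ be a highest weight vector of norm one. The elements $\theta_i=q_i^{-1/2}(1-q_i^2)F_i$ satisfy
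\begin{equation}\label{relV}
[\theta_i^*,\theta_j]=\delta_{ij}(1-q_i^2)(K_{-\alpha_i}-K_{\alpha_i}).
\end{equation}

Let $A=U_q(\mathfrak n_-)=\bigoplus A_\beta$ be the algebra generated by the $\theta_i$, graded by $|\theta_i|=\alpha_i$. Equip $A_\beta$ with Lusztig's inner product multiplied by $q^{(\beta,\beta)/2}$. The algebra $A$ acts on itself by left multiplication, and for $x\in A$ the symbol $x^*$ denotes the adjoint in whichever space $x$ is acting on. The inner product on $A$ is characterized by $\|1\|=1$ and
\begin{equation}\label{relA}
[\theta_i^*,\theta_j]=\delta_{ij}(1-q_i^2)\,k_{\alpha_i},\qquad\text{where } k_\mu a=q^{(\mu,|a|)}a .
\end{equation}
Define
\[
\pi_\lambda\colon A\to V_\lambda,\qquad \pi_\lambda(a)=q^{(\lambda,|a|)/2}\,a\,\eta_\lambda .
\]

For an element $b$ of the crystal $B(\infty)$, let $G_b$ be the canonical basis element multiplied by $q^{-(|b|,|b|)/4}$, where $|b|$ is its degree. Let $\{L_b\}$ be the dual basis. Let $\nn(b)\in\Z_{\ge0}^m\subset\Gamma$ be the Lusztig datum of $b$ for the word $\ii$. Denote by $z_l$ the element $L_b$ with $\nn(b)=\epsilon_l$, and for $\nn=\nn(b)$ put
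\[
e_b=e_\nn=q^{-\sum_{j<l}n_jn_l\Omega(\epsilon_j,\epsilon_l)}z_1^{n_1}\cdots z_m^{n_m}.
\]
This is the rescaled dual PBW basis. In our normalization, the standard facts about these bases read as follows.

\begin{Thm}[\cite{Kas,Lus,Sai}; see also \cite{Kim}]\label{bases}\hfill
\begin{enumerate}
\item The basis $\{e_b\}$ is orthogonal, $\|e_\nn\|^2=\prod_l\prod_{j=1}^{n_l}(1-q_{i_l}^{2j})$, and $L_b\in e_b+\sum_{b'}q\Z[q]e_{b'}$, with a unitriangular transition matrix. Also, $n_1(b)=\varepsilon_{i_1}(b)$.
\item The anti-automorphism $\star$ of $A$ which fixes the $\theta_i$ is an isometry. It sends $L_b$ to $L_{b^\star}$. It sends $e_b$ to the element $e_{b^\star}$ for the word $\ii^\star=(i_m^*,\dots,i_1^*)$, where $\alpha_{i^*}=-w_0\alpha_i$, and it reverses the Lusztig datum.
\item Let $B(\lambda)=\{b\mid\varepsilon_i(b^\star)\le(\lambda,\alpha_i^\vee)\text{ for all }i\}$. The $G_b$ with $b\notin B(\lambda)$ span $\ker\pi_\lambda$. The other $G_b$ map to positive multiples of the canonical basis vectors of $V_\lambda$.
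\end{enumerate}
\end{Thm}

In particular $\|e_b\|=1+O(q^2)$. For a subset $B\subset B(\infty)$, let $1_B$ be the orthogonal projection of $A$ onto the span of the $e_b$ with $b\in B$. For a seed $\sigma$, let $\gamma(b)\in\Gamma$ be the image of $\nn(b)$ under the composition of the maps \eqref{tau} along the mutation sequence.

\subsection{Quantum Cluster Variables}

Let $A^k$ be the subalgebra generated by $z_1,\dots,z_k$, and let $\Gamma_k$ be spanned by $\epsilon_1,\dots,\epsilon_k$. In the next theorem $g_k$ and $\kappa_k$ refer to the initial seed. The quantum flag minor $D_k$ is the element $L_b$ with $\nn(b)=g_k$. Let $k^-$ be the largest index $j\in I$ with $j<k$ and $i_j=i_k$, and put $D_j=1$ for $j<0$.

\begin{Thm}[{\cite{GY}, \cite[Sections 4 and 6]{Kim}}]\label{minors}\hfill
\begin{enumerate}
\item The algebra $A^k$ is an Ore extension of $A^{k-1}$: one has $z_ka=\vartheta(a)z_k+\partial(a)$, where $\vartheta(a)=q^{-(\beta_k,|a|)}a$ and $\partial$ is locally nilpotent on $A^{k-1}$. Both the $e_b$ and the $L_b$ with $\nn(b)\in\Gamma_k$ form bases of $A^k$.
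\item One has $D_k-q^{-\Omega(g_{k^-},\epsilon_k)}D_{k^-}z_k\in A^{k-1}$, and $D_ka=q^{2(\kappa_k,|a|)}aD_k$ for homogeneous $a\in A^k$.
\item If $\nn(b)\in\Gamma_k$, then $q^{-(\kappa_k,|b|)}D_kL_b=L_{b'}$, where $\nn(b')=\nn(b)+g_k$.
\end{enumerate}
\end{Thm}

\begin{Thm}\label{cluster}\hfill
\begin{enumerate}
\item \emph{(Goodearl--Yakimov \cite{GY}.)} The algebra $A$ is a quantum cluster algebra with initial cluster $D_1,\dots,D_m$, and each $\theta_i$ is a cluster variable, possibly frozen. The cluster $x_1,\dots,x_m$ of a seed $\sigma$ defines an embedding $\phi_\sigma$ of $A$ into the quantum torus, with $\phi_\sigma(x_j)=X^{g_j}$, $|x_j|=|g_j|$, and $\phi_\sigma(x_k')=X^{g_k'}+X^{g_k'+p_k}$.
\item \emph{(Qin \cite{Qin}.)} The basis $\{L_b\}$ contains all quantum cluster monomials. For every $b$ and every seed there is $g\in\Gamma$ such that $\phi_\sigma(L_b)=X^g+\sum_hc_hX^{g+h}$. Here $c_h\in\Z[q^{\pm1/2}]$, and $h$ runs over finitely many nonzero elements of $\sum_k\Z_{\ge0}p_k$.
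\end{enumerate}
\end{Thm}

\section{Bohr-Sommerfeld Points and Lusztig Data}\label{s:BS}

In this section we put the bijection \eqref{old} into the explicit form in which it will appear in the spectrum.

The cone $\mathcal C^G_\sigma(\R)\subset\R^I$ has the coordinates $\xi_k=\Delta_k^t$. It is defined by $\Phi_{BK}^t\ge0$, where $t$ denotes tropicalization with the $\min$ convention and
\[
\Phi_{BK}=\sum_i\frac{\Delta_{w_0\omega_i,s_i\omega_i}}{\Delta_{w_0\omega_i,\omega_i}}+\sum_i\frac{\Delta_{w_0s_i\omega_i,\omega_i}}{\Delta_{w_0\omega_i,\omega_i}} .
\]
The cone of $G^\vee$ is defined in the same way, with the minors taken on the simply connected cover. In these coordinates the comparison map is $\psi(\xi)_k=\xi_k/d_{i_k}$. By \cite[Sections 4 and 5]{ABHL2}, it commutes with tropical mutations and maps the real cone of $G$ onto the real cone of $G^\vee$.

For the initial seed, the nonzero brackets of $PT(K^*)$ are \cite[Section 6]{ABHL2}
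\begin{equation}\label{bracket}
\{\xi_k,\varphi_j\}=(\omega_{i_k},\omega_{i_j})-(u_k\omega_{i_k},u_j\omega_{i_j}),\qquad k<j .
\end{equation}
Under a mutation, the bracket is transported by the substitution $\xi_k'=-\xi_k+\sum_j[-M_{jk}]_+\xi_j$ together with the same substitution for the angles, where $\varphi_j=0$ for $j<0$; see \cite{AHLL}. Put $\delta_j=(-\{\xi_k,\varphi_j\})_{k\in I}$. For dominant $\lambda\in P$, let $\xi^\lambda$ be the point of the cone whose weight and highest weight both equal $\lambda$. The Bohr-Sommerfeld points over $\lambda$ are
\[
\Lambda_\lambda=\Big(\xi^\lambda+\sum_{j=1}^m\Z\delta_j\Big)\cap\mathcal C^G_\sigma(\R).
\]
For $g\in\Gamma$ define $\xi(\lambda,g)\in\R^I$ by
\begin{equation}\label{xi}
\xi_k(\lambda,g)=\Omega(g_k,g)-\tfrac12(\lambda,|g_k|)+(\kappa_k,\lambda-|g|).
\end{equation}

\begin{Pro}\label{lattice}
For every seed, the map $g\mapsto\xi(\lambda,g)$ is injective, and $\xi(\lambda,g+g_j)=\xi(\lambda,g)+\delta_j$. The map $b\mapsto\xi(b):=\xi(\lambda,\gamma(b))$ is a bijection $B(\lambda)\to\Lambda_\lambda$, and $\psi(\xi(b))$ is the point of $\mathcal C^{G^\vee}$ which labels $b$ in \cite{BK}.
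\end{Pro}

\begin{proof}
Consider first the initial seed. By \eqref{omegainit},
\begin{equation}\label{xiinit}
\xi_k(\lambda,\nn)=\Big(\lambda-\sum_{l>k}n_l\beta_l,\ u_k\omega_{i_k}\Big).
\end{equation}
Hence $\xi(\lambda,0)=\xi^\lambda$. Adding $g_j$ to $\nn$ does not change \eqref{xiinit} if $k\ge j$, and subtracts $(u_k\omega_{i_j}-u_j\omega_{i_j},u_k\omega_{i_k})$ if $k<j$. By \eqref{bracket}, this is translation by $\delta_j$.

Write a generic element of $G^{w_0,e}$ as $u\,h\,\overline{w_0}\exp(t_mE_{i_m})\cdots\exp(t_1E_{i_1})$, with $u$ upper unipotent and $h$ in the maximal torus. Then $(h,t)$ is a toric chart positively equivalent to the cluster charts, and the Chamber Ansatz \cite{BZ97} gives
\[
\Delta_{u_k\omega_i,\omega_i}=h^{u_k\omega_i}\prod_{l>k}t_l^{-(u_k\omega_i,\beta_l^\vee)} .
\]
The first sum in $\Phi_{BK}$ equals $\sum_lt_l$. The term of the second sum with $i=i_m$ equals $h^{\beta_m}/t_m$, where $\beta_m=\alpha_{i_m^*}$.

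Apply these formulas to $G^\vee$. Comparing with \eqref{xiinit}, we see that $\psi(\xi(\lambda,\nn))$ is the integral tropical point with coordinates $(\lambda,\nn)$ in the chart $(h,t)$. This proves injectivity. The first sum in the potential imposes $\nn\ge0$, that is, $\nn=\nn(b)$ for some $b\in B(\infty)$. A change of the reduced word transforms the tropical coordinates $t$ of $G^\vee$ as it transforms the Lusztig data for $\mathfrak g$ \cite[Theorem 5.2]{BZ01}. Using words which end in each letter, we find that the second sum imposes $\varepsilon_i(b^\star)\le(\lambda,\alpha_i^\vee)$ for all $i$. Therefore $\xi(\lambda,\nn)$ lies in the cone exactly when $\nn\in\nn(B(\lambda))$. The geometric crystal operator of \cite{BK} with index $i_1$ multiplies on the left and on the right by elements of the root subgroup of $\alpha_{i_1}$. So it changes only $t_1$, and comparing weights shows that $\tilde f_{i_1}$ raises $n_1$ by one. Since $i_1$ is arbitrary, our labeling is the crystal isomorphism of \cite{BK}.

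Now let $\sigma'$ be the mutation of $\sigma$ in direction $k$. By \eqref{compat}, $|\tau g|=|g|$, $\Omega(g_j,\tau g)=\Omega(g_j,g)$ for $j\ne k$, and
\[
\Omega(g_k',\tau g)=\Omega(g_k',g)-d_{i_k}[n(g)]_+=\min\big\{\Omega(g_k',g),\ \Omega(g_k'+p_k,g)\big\}.
\]
The other terms of \eqref{xi} take the same value on both monomials of the exchange relation, by homogeneity. Hence $\xi^{\sigma'}(\lambda,\tau g)$ is the tropical mutation of $\xi^\sigma(\lambda,g)$. The matrix $\Omega(g_l,g_j)-(\kappa_l,|g_j|)$ changes by the same substitution as the bracket, so the formula for $\delta_j$ persists. As $\tau$ is a bijection fixing $0$, and $\psi$ commutes with tropical mutations, all the assertions pass from $\sigma$ to $\sigma'$.
\end{proof}

\begin{Rmk}
The numbers \eqref{xiinit} are values of the support function of the Mirkovi\'c-Vilonen polytope of $b$; compare \cite{Kam}.
\end{Rmk}

\section{Quantum Action and Angle Variables}\label{s:ops}

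An element of $A$ of positive degree is nilpotent on $V_\lambda$, so one cannot take the logarithm of $xx^*$ or $x^*x$. In this section we introduce the ordering which replaces these products.

For $x,y\in A$, define $x_y\in A$ by $\langle x_y,a\rangle=\langle x,ya\rangle$. Sums over $y$ run over a homogeneous orthonormal basis of $A$ containing $1$. They are finite, and do not depend on the choice of this basis.

\begin{Def}
For homogeneous $x\in A$ put $\sH(x)=\sum_yx_y\,K_{-|y|}\,x_y^*\in U_q(\mathfrak g)$. For a seed $\sigma$ and $k\in I$, with $x_k=1$ for $k<0$, put
\[
\widehat\Delta_k=K_{\kappa_k}x_k,\qquad \sH_k=K_{2\kappa_k}\sH(x_k).
\]
\end{Def}

The terms with $|y|=|x|$ add up to $\|x\|^2K_{-|x|}$, so $\sH_k$ is positive definite on $V_\lambda$. The term $y=1$ of $\sH_k$ is $\widehat\Delta_k\widehat\Delta_k^*$. Hence $\widehat\xi_k=\frac12\log_q\sH_k$ is well defined, and
\[
\Theta_k=\sH_k^{-1/2}\widehat\Delta_k=\sH(x_k)^{-1/2}x_k
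\]
has norm at most one.

\begin{Rmk}
The De Concini-Procesi form of $U_q(\mathfrak g)$ specializes at $q=1$ to functions on the dual group \cite{DP}. Write a point of $K^*$ as $a^{1/2}na^{1/2}$, with $a$ in the positive part of the torus and $n$ lower unipotent. Then $\Delta_k=a^{\kappa_k}\Delta_k(n)$, which explains the definition of $\widehat\Delta_k$. For $y=e_b/\|e_b\|$, the element $(x_k)_y$ is $\|e_b\|$ times an element of $\sum_{b'}\Z[q^{\pm1/2}]L_{b'}$. Since $\|e_b\|^2$ is divisible by $1-q^2$ unless $e_b=1$, we have $\sH_k\equiv\widehat\Delta_k\widehat\Delta_k^*$ modulo $1-q^2$. So $\sH_k$ quantizes the function $|\Delta_k|^2$ itself. This remark is not used in the proofs.
\end{Rmk}

\begin{Lem}\label{wick}
For homogeneous $x\in A$ one has $x^*x=\sum_yx_y\,k_{|y|}\,x_y^*$ as operators on $A$. In particular, $\|x^*a\|\le\|xa\|$ for all $a\in A$.
\end{Lem}

\begin{proof}
Let $\mu\colon A\otimes A\to A$ be the product, so that $\mu^*x=\sum_yy\otimes x_y$. By \eqref{relA} and induction on the degree of the first factor, $\theta_i^*\mu=\mu(\theta_i^*\otimes k_{\alpha_i}+1\otimes\theta_i^*)$. Taking adjoints and iterating gives $\mu^*(xa)=\sum_y(y\otimes x_yk_{|y|})\mu^*a$. Therefore
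\[
\|xa\|^2=\langle x\otimes a,\mu^*(xa)\rangle=\sum_{y,y'}\langle x_y,y'\rangle\,\langle x_y^*a,\,k_{|y|}a_{y'}\rangle .
\]
Since $\sum_{y'}\langle x_y,y'\rangle a_{y'}=x_y^*a$, the identity follows. The inequality is given by the term $y=1$.
\end{proof}

\section{Cluster Variables as Weighted Shifts}\label{s:str}

Fix a seed $\sigma$, and define $\sJ\colon A\to\ell^2(\Gamma)$ by $\sJ e_b=X^{\gamma(b)}$. A map $A\to\ell^2(\Gamma)$ is \emph{graded} if it sends $A_\beta$ to functions supported on $\{|g|=\beta\}$. The following is our main technical result.

\begin{Thm}\label{straight}
For $0<q<q_0$ there is a graded linear map $\sW\colon A\to\ell^2(\Gamma)$ such that, for all $a\in A$ and $j\in[1,m]$,
\begin{equation}\label{W}
\sW(x_ja)=X^{g_j}\,\sW a,\qquad \sW=\sJ+O(q),\qquad \|\sW a\|=(1+O(q^2))\|a\|.
\end{equation}
\end{Thm}

We prove it first for the initial seed and then for mutations. We start with a lemma which converts statements about powers of $q$ into uniform bounds.

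\subsection{Difference Operators}

A \emph{difference operator} on $A^k$ is an operator of the form
\[
e_\nn\mapsto\sum_jc_j(q)\,q^{l_j(\nn)}e_{\nn+h_j},
\]
where the sum is finite, the $c_j$ are rational functions of $q^{1/2}$, the $l_j\colon\Gamma_k\to\frac12\Z$ are linear, and $h_j\in\Gamma_k$. We set $e_\nn=0$ unless $\nn\ge0$.

\begin{Lem}\label{diff}\hfill
\begin{enumerate}
\item Right multiplication by an element of $A^k$ defined over $\mathbb Q(q^{1/2})$ is a difference operator.
\item If all matrix entries of a difference operator vanish at $q=0$ to order at least one in $q$, then its norm is at most $Cq$ for small $q$, where $C$ depends only on the operator.
\item For each variable $x$ of the seed, $\|x^N\|\le C^N$ for all $N\ge0$ and $0<q<q_0$.
\end{enumerate}
\end{Lem}

\begin{proof}
For $a\in A^{k-1}$ one has $z_k^na=\sum_j\binom nj_{q_{i_k}^2}\vartheta^{n-j}\partial^j(a)z_k^{n-j}$. As $\partial$ is locally nilpotent, the range of $j$ is bounded independently of $n$. For fixed $j$, the Gaussian binomial coefficient is a polynomial in $q_{i_k}^{2n}$ over $\mathbb Q(q)$, which vanishes for $0\le n<j$. The normalizing factors of $e_\nn$ and $e_{\nn+h}$ differ by a power of $q$ whose exponent is affine in $\nn$. So (1) follows by induction on $k$.

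Multiply a difference operator by a common denominator $f(q^{1/2})$ with $f(0)=1$. Its entries become Laurent polynomials in $q^{1/2}$, and in every row and every column the sum of the absolute values of all their coefficients is at most a constant $C'$. In the situation of (2) only exponents $\ge1$ occur. Hence all absolute row and column sums are at most $C'q$, which proves (2).

For (3), apply this to right multiplication by $x$. The coordinates of $f^Nx^N$ in the basis $\{e_b\}$ are Laurent polynomials whose coefficients have absolute values summing to at most $C'^N$. They contain no negative powers of $q$, because $x^N$ is one of the $L_b$. So $\|x^N\|\le(2C')^N$ as soon as $f\ge\frac12$.
\end{proof}

\subsection{The Initial Seed}

\begin{proof}[Proof of Theorem \ref{straight} for $\sigma=\sigma(\ii)$]
We construct graded maps $\sW_k\colon A^k\to\ell^2(\Gamma_k)$ which satisfy \eqref{W} for $j\le k$. We start with $\sW_0(1)=X^0$ and proceed by induction on $k$.

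Write $z=z_k$ and $\kappa=\kappa_k$. For homogeneous $a\in A^{k-1}$ put $a\otimes z^n=q^{-n(|a|,\beta_k)/2}az^n$. By Theorem \ref{bases}, this identifies $A^k$ with the tensor product of the inner product spaces $A^{k-1}$ and $\R[z]$. Define
\[
\sW'(az^n)=(\sW_{k-1}a)\,X^{n\epsilon_k}.
\]
Since $\sW_{k-1}$ is graded, $\sW'$ is the tensor product of $\sW_{k-1}$ with the map $z^n\mapsto X^{n\epsilon_k}$. So it satisfies the two estimates in \eqref{W}, and the first equation for $j<k$. It remains to correct it for $j=k$.

Put $Ya=q^{-(\kappa,|a|)}D_ka$ for $a\in A^k$, and let $S$ be translation by $g_k$, a unitary operator on $\ell^2(\Gamma_k)$. By \eqref{omegainit}, $SX^g=q^{-(\kappa,|g|)}X^{g_k}X^g$. We therefore need $\sW_kY=S\sW_k$.

By Theorem \ref{minors}, $D_k=cD_{k^-}z+R$, with $c=q^{-\Omega(g_{k^-},\epsilon_k)}$ and $R\in A^{k-1}$. Since $2\kappa-2\kappa_{k^-}=-\beta_k$, for homogeneous $a\in A^{k-1}$ we get
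\[
D_k\,az^n=q^{2(\kappa,|a|)}aD_kz^n=c\,q^{-(\beta_k,|a|)}D_{k^-}az^{n+1}+q^{2(\kappa,|a|)}aRz^n .
\]
Accordingly $Y=Y_1+Y_0$, where $Y_1$ raises $n$ by one and $Y_0$ preserves it. In the quantum torus, $X^{g_k}=cX^{g_{k^-}}X^{\epsilon_k}$, and $X^{\epsilon_k}X^g=q^{-(\beta_k,|g|)}X^gX^{\epsilon_k}$ for $g\in\Gamma_{k-1}$. Hence
\[
\sW'Y_1=S\sW',
\]
and in particular $\|Y_1\|\le2$.

Let $\sQ$ be multiplication by $q_{i_k}^{n_k}$, both on $A^k$ and on functions on $\Gamma_k$. It commutes with $\sW'$. Since $\frac12(|R|,\beta_k)-(\kappa,\beta_k)=-(u_k\omega_{i_k},\beta_k)=d_{i_k}$, we find
\[
Y_0=Z\sQ=\sQ Z,\qquad\text{where } Z(a\otimes z^n)=q^{(\kappa,|a|)}aR\otimes z^n .
\]
By Theorems \ref{bases}(1) and \ref{minors}(3), $Ye_\nn\equiv e_{\nn+g_k}$ modulo $q$. The term $e_{\nn+g_k}$ belongs to $Y_1$, so all entries of $Z$ are divisible by $q$. The operator $Z$ acts on the factor $A^{k-1}$ as a difference operator, and Lemma \ref{diff} gives $Z=O(q)$.

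Now $\sQ Y=(q_{i_k}Y_1+Y_0)\sQ$, and therefore
\begin{equation}\label{decay}
\|\sQ Y^N\|\le(Cq)^N,\qquad\|Y_0Y^N\|\le(Cq)^{N+1}.
\end{equation}
It follows that the limit
\[
\sW_k:=\lim_{N\to\infty}S^{-N}\sW'Y^N=\sW'+\sum_{N\ge0}S^{-N-1}\sW'Y_0Y^N
\]
exists in norm and equals $\sW'+O(q)$. The same estimate for the partial sums shows that $\|Y^N\|\le2$ for all $N$. The map $\sW_k$ is graded and satisfies $\sW_kY=S\sW_k$. For $j<k$ we have $YD_j=q^{(\kappa,|g_j|)}D_jY$ and $SX^{g_j}=q^{(\kappa,|g_j|)}X^{g_j}S$. So each $S^{-N}\sW'Y^N$ intertwines $D_j$ with $X^{g_j}$. Taking the limit at each point of $\Gamma_k$ shows that $\sW_k$ does too.

Finally, for $a\in A^k$ we have $\sW'Ya=S\sW'a+\sQ\sW'Za$, and
\[
\langle S\sW'a,\sQ\sW'Za\rangle=q_{i_k}\langle S\sW'\sQ a,\sW'Za\rangle .
\]
Hence $\big|\,\|\sW'Ya\|^2-\|\sW'a\|^2\big|\le Cq^2\|\sQ a\|\,\|a\|$. Apply this to $Y^Na$ and sum over $N$, using \eqref{decay}. We obtain $\|\sW_ka\|^2=\|\sW'a\|^2+O(q^2)\|a\|^2$, which completes the induction.
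\end{proof}

\subsection{Mutations}

\begin{proof}[End of the proof of Theorem \ref{straight}]
Suppose that $\sW$ has been constructed for $\sigma$, and let $\sigma'$ be the mutation of $\sigma$ in direction $k$. Write $p=p_k$, $g'=g_k'$, $t=q_{i_k}$, and let $n(g)$ be as in \eqref{tau}. For $n\in\Z$ consider the meromorphic function
\[
\Phi_n(\zeta)=\prod_{j\ge0}\frac{1+t^{1-n+2j}\zeta}{1+t^{1-n+2j}\zeta^{-1}}
\]
on $\mathbb C^\times$. It has modulus one on the unit circle, and its Fourier coefficients are real. It satisfies
\begin{equation}\label{phi}
\Phi_{n-1}(\zeta)\,(1+t^{-n}\zeta)=\Phi_n(\zeta/t),\qquad \Phi_n(\zeta)=\zeta^{[n]_+}\Phi_{-|n|}(\zeta).
\end{equation}
The first identity is immediate. For the second, pair the first $n$ factors of the numerator and of the denominator in opposite orders, using $(1+t^a\zeta)/(1+t^{-a}\zeta^{-1})=t^a\zeta$. By the second identity, $\Phi_n$ is holomorphic for $|\zeta|>t$, and $\Phi_n(\zeta)=\zeta^{[n]_+}+O(q)$ on the unit circle, uniformly in $n$.

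For a function $f$ on $\Gamma$ put $f_g(\zeta)=\sum_jf(g+jp)\zeta^j$. Define a unitary operator $\Phi$ on $\ell^2(\Gamma)$ by $(\Phi f)_g=\Phi_{n(g)}f_g$, the product being taken in $L^2(S^1)$. It differs by $O(q)$ from the operator $X^g\mapsto X^{\tau(g)}$. Hence $\Phi\sW$ is graded and satisfies the two estimates in \eqref{W} for $\sigma'$. We must check the first equation.

For $h\in\Gamma$ we have the identity of formal series
\[
(X^hf)_{g+h}(\zeta)=q^{\Omega(h,g)}f_g(t^{n(h)}\zeta).
\]
As $n(g_j)=0$ for $j\ne k$, this shows that $\Phi\sW(x_ja)=X^{g_j}\Phi\sW a$.

Now put $f=\sW a$ and $f'=\sW(x_k'a)$. The product $x_kx_k'$ is a polynomial in the $x_j$, and $X^{g_k}$ acts invertibly on functions. Therefore $f'=(X^{g'}+X^{g'+p})f$. Fix $g$, and write $n=n(g)$, $F=f_g$, $F'=f'_{g+g'}$ and $c=q^{\Omega(g',g)}$. Since $n(g')=-1$,
\[
F'(\zeta)=c\,(1+t^{-n}\zeta)F(\zeta/t).
\]
The functions $X^{Ng_k}f=\sW(x_k^Na)$ are square summable for all $N\ge0$. So $F$ converges for $0<|\zeta|<1$, and it has boundary values in $L^2$ on the unit circle. The same holds for $F'$.

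The function $\Psi=\Phi_{n-1}F'$ is meromorphic for $0<|\zeta|<1$. It is holomorphic for $t<|\zeta|<1$, where its Laurent series is $(\Phi f')_{g+g'}(\zeta)$. By \eqref{phi}, it equals $c\,(\Phi_nF)(\zeta/t)$ for $|\zeta|<t$. So it is also holomorphic for $t^2<|\zeta|<t$, where its Laurent series is $c\,(\Phi f)_g(\zeta/t)$. Moreover, its $L^2$ means stay bounded as $|\zeta|$ increases to $t$. Thus $\Psi$ has no pole on the circle $|\zeta|=t$, and the two Laurent series coincide. This says that $\Phi f'=X^{g'}\Phi f$, as required.
\end{proof}

\subsection{Supports}

Fix $k\in[1,m]$. Put $\ell(g)=\Omega(g_k,g)$ and $\ell(b)=\ell(\gamma(b))$, and let $S$ be translation by $g_k$. Then $X^{g_k}=Sq^\ell$ on functions, and $S$ commutes with $\ell$. Let $A_{\ge c}$ be the span of the $L_b$ with $\ell(b)\ge c$.

\begin{Pro}\label{support}
For $0<q<q_0$, the functions in $\sW(A_{\ge c})$ are supported in $\{\ell\ge c\}$. The orthogonal projection onto $A_{\ge c}$ equals $1_{\{b\,\mid\,\ell(b)\ge c\}}+O(q)$. If $x_k=\theta_i$, then $\ell(b)=\frac12(\alpha_i,|b|)-d_i\varepsilon_i(b)$.
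\end{Pro}

\begin{proof}
Let $f=\sW(1)$. By \eqref{W} and Lemma \ref{diff}(3), for all $j$, $g$ and $N$,
\[
q^{N\Omega(g_j,g)}|f(g)|\le\|\sW(x_j^N)\|\le2C^N .
\]
Take $q_0<C^{-2}$. Since $\Omega$ takes values in $\frac12\Z$, letting $N\to\infty$ shows that $\Omega(g_j,\cdot)\ge0$ on the support of $f$, for every $j$.

After multiplication on the left by a cluster monomial, $L_b$ becomes a polynomial in the $x_j$. Hence \eqref{W} gives $\sW L_b=\phi_\sigma(L_b)f$. Let $g$ be as in Theorem \ref{cluster}(2). By \eqref{compat}, $\sW L_b$ is supported in $\{\ell\ge\ell(g)\}$. Also $f(-h)=0$ for every $h$ in that theorem, so $(\sW L_b)(g)=f(0)=1+O(q)$. On the other hand, $\sW L_b\to X^{\gamma(b)}$ as $q\to0$, by Theorem \ref{bases}(1). Therefore $g=\gamma(b)$, and the first assertion follows.

As $\sW=\sJ+O(q)$, every unit vector of $A_{\ge c}$ is within $O(q)$ of the span of the $e_b$ with $\ell(b)\ge c$. The two spaces have the same dimension in each degree, which proves the second assertion.

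We have also shown that $\ell(b)=\lim_{q\to0}\log_q\|x_kL_b\|$. This depends only on $x_k$ and $b$, and not on the seed or the reduced word. For $x_k=\theta_i$, compute it in the initial seed of a word with $i_1=i$. There it equals $\Omega(\epsilon_1,\nn(b))=\frac12(\alpha_i,|b|)-d_in_1(b)$.
\end{proof}

\section{The Bohr-Sommerfeld Lattice as a Joint Spectrum}\label{s:main}

Let $\lambda$ be a dominant integral weight. For $b\in B(\lambda)$ put $v_b=\pi_\lambda(e_b)$. These are rescaled PBW monomials applied to the highest weight vector, and they do not depend on the mutation sequence. Using Proposition \ref{lattice}, we write $v_\xi=v_b$ for $\xi=\xi(b)\in\Lambda_\lambda$. We put $v_\xi=0$ for $\xi\notin\Lambda_\lambda$.

\begin{Thm}\label{main}
For every seed $\sigma$ there are constants $C,q_0>0$ such that the following holds for all $0<q<q_0$, all dominant integral $\lambda$, and all $k\in I$.
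\begin{enumerate}
\item[(a)] The vectors $v_\xi$, $\xi\in\Lambda_\lambda$, form a basis of $V_\lambda$ whose Gram matrix is within $Cq$ of the identity in operator norm.
\item[(b)] The eigenvalues of $\sH_k$ on $V_\lambda$, counted with multiplicity, are $q^{2\xi_k}(1+\epsilon_{k,\xi})$, where $\xi\in\Lambda_\lambda$ and $|\epsilon_{k,\xi}|\le Cq^2$.
\item[(c)] Let $\Pi_{k,c}$ be the spectral projection of $\sH_k$ for the eigenvalues in \emph{(b)} with $\xi_k=c$. It is within $Cq$, in operator norm, of the coordinate projection onto the span of the $v_\xi$ with $\xi_k=c$.
\item[(d)] If $k>0$, then $\|\Theta_kv_\xi-v_{\xi+\delta_k}\|\le Cq$ for all $\xi\in\Lambda_\lambda$.
\end{enumerate}
For fixed $\xi$, the distance from $v_\xi$ to the normalized canonical basis vector labeled by $\psi(\xi)\in\mathcal C^{G^\vee}$ tends to zero as $q\to0$.
\end{Thm}

By \eqref{xi}, the numbers $\xi_k$ are rational with a common denominator independent of $\lambda$. So for small $q_0$ the groups of eigenvalues in (b) with different values of $\xi_k$ are disjoint, and (c) makes sense. We first transfer the results of Section \ref{s:str} from $A$ to $V_\lambda$.

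\subsection{Comparison of Inner Products}

Write $\pi=\pi_\lambda$ and $\iota=\pi^*\colon V_\lambda\to A$. By Theorem \ref{bases}(3), the image of $\iota$ is spanned by the $L_b$ with $b\in B(\lambda)$.

\begin{Pro}\label{inner}
Uniformly in $\lambda$, one has $\iota^*\iota=1+O(q^2)$ and $\iota\pi=1_{B(\lambda)}+O(q)$.
\end{Pro}

\begin{proof}
Use the coproduct $F_i\mapsto F_i\otimes K_{-\alpha_i/2}+K_{\alpha_i/2}\otimes F_i$, with the same formula for $E_i$. It commutes with taking adjoints. For dominant $\nu$, embed $V_{\lambda+\nu}$ isometrically into $V_\lambda\otimes V_\nu$, and let $\sP$ be the orthogonal projection onto it. Let $p\colon V_{\lambda+\nu}\to V_\lambda$ be the contraction with $\eta_\nu$. Then $p\,\pi_{\lambda+\nu}=\pi_\lambda$, and $\|p^*v\|=\|\sP(v\otimes\eta_\nu)\|$.

Let $\nu=N\rho$ and $N\to\infty$. In the weight $\lambda+\nu-\beta$, the relations \eqref{relV} for the operators $q^{(\lambda+\nu,\alpha_i)/2}\theta_i$ tend to the relations \eqref{relA}. So on each $A_\beta$ the surjection $\pi_{\lambda+\nu}$ is asymptotically isometric, and
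\[
\|\iota v\|=\lim_{N\to\infty}\|\sP(v\otimes\eta_\nu)\|.
\]
The partial trace of $(1\otimes K_{-2\rho})\sP$ over $V_\nu$ is the partial quantum trace of an intertwiner. Hence it is a scalar on $V_\lambda$, equal to the ratio of the quantum dimensions of $V_{\lambda+\nu}$ and $V_\lambda$. Explicitly, if $w$ runs over an orthonormal weight basis of $V_\nu$, then
\[
\sum_wq^{(2\rho,\,\nu-\wt w)}\|\sP(v\otimes w)\|^2=\frac{\chi_{\lambda+\nu}}{\chi_\lambda}\|v\|^2,\qquad
\chi_\nu:=\sum_wq^{(2\rho,\,\nu-\wt w)} .
\]
For every dominant weight $\nu$ we have $1\le\chi_\nu\le\prod_{\alpha>0}(1-q^{(2\rho,\alpha)})^{-1}=1+O(q^2)$. The terms with $w\ne\eta_\nu$ contribute at most $(\chi_\nu-1)\|v\|^2$. This proves the first assertion.

It follows that $\iota\pi$ is within $O(q^2)$ of the orthogonal projection onto the image of $\iota$. Apply Proposition \ref{support}, degree by degree, to the word $\ii^\star$ and a seed containing $\theta_i$, and then apply $\star$. For a unit vector $a$ in the image of $\iota$, we find that the component of $a$ along the $e_b$ with $\varepsilon_i(b^\star)>(\lambda,\alpha_i^\vee)$ is $O(q)$. Summing over $i$ gives $a-1_{B(\lambda)}a=O(q)$. The image of $\iota$ has dimension $\#B(\lambda)$, so the second assertion follows.
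\end{proof}

Since $\langle v_b,v_{b'}\rangle=\langle\iota\pi e_b,e_{b'}\rangle$, this proves part (a) of Theorem \ref{main}. The last sentence of the theorem follows from Proposition \ref{lattice}, because $\|G_b-e_b\|\to0$ by Theorem \ref{bases}(1).

\subsection{Action Variables}

\begin{proof}[Proof of Theorem \ref{main}(b) and (c)]
For $k=-i$ we have $\sH_k=K_{2\omega_i}$, and both statements are clear from \eqref{xi}. Let $k>0$ and $x=x_k$. We keep the notation $\ell$, $S$ of Proposition \ref{support}. The operator $\sH_k$ preserves weights, so we may work in the weight space $V\subset V_\lambda$ of weight $\lambda-\beta$. Put
\[
\sH=q^{(\lambda,|x|)}\sH(x)\big|_V,\qquad \sU=\sW\iota\colon V\to\ell^2(\Gamma).
\]
Then $\sH_k=q^{2(\kappa_k,\lambda-\beta)-(\lambda,|x|)}\sH$ on $V$. By \eqref{xi}, it suffices to prove (b) and (c) for $\sH$, with $\ell(b)$ in place of $\xi_k(b)$. The functions in the image of $\sU$ are supported on $\{|g|=\beta\}$. By \eqref{parity}, the values of $\ell$ on this set differ by integers. Below, $c$ is one of these values.

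By Theorem \ref{straight} and Proposition \ref{inner}, $\|\sU v\|=(1+O(q^2))\|v\|$, and $\sU$ is within $O(q)$ of the linear map $v_b\mapsto X^{\gamma(b)}$.

For homogeneous $a\in A$ we have $\pi(aa')=q^{(\lambda,|a|)/2}a\,\pi(a')$, and hence $\iota\,a^*=q^{-(\lambda,|a|)/2}a^*\iota$. Also $\iota K_{-\mu}=q^{-(\lambda,\mu)}k_\mu\iota$. Using Proposition \ref{inner}, then Lemma \ref{wick}, and then Theorem \ref{straight}, we obtain
\begin{equation}\label{form}
\begin{split}
\langle\sH v,v\rangle&=(1+O(q^2))\sum_y\|k_{|y|/2}\,x_y^*\,\iota v\|^2\\
&=(1+O(q^2))\,\|x\,\iota v\|^2=(1+O(q^2))\,\|q^\ell\sU v\|^2 .
\end{split}
\end{equation}

Let $V_{\ge c}=V\cap\iota^{-1}(A_{\ge c})$. Its dimension is the number of $b\in B(\lambda)$ with $|b|=\beta$ and $\ell(b)\ge c$. By Proposition \ref{support} and \eqref{form},
\begin{equation}\label{upper}
\langle\sH v,v\rangle\le(1+Cq^2)\,q^{2c}\|v\|^2\qquad\text{for } v\in V_{\ge c}.
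\end{equation}
Now let $v$ lie in the span of the $v_b\in V$ with $\ell(b)\le c$. The part of $\sU v$ supported in $\{\ell>c\}$ has squared norm $O(q^2)\|v\|^2$. Hence $\langle\sH v,v\rangle\ge(1-Cq^2)q^{2c}\|v\|^2$. These two bounds and the min-max principle give (b).

Write $\Pi_c$ for the spectral projection of $\sH$ for the eigenvalues near $q^{2c}$, and $\Pi_{<c}$, $\Pi_{\ge c}$, and so on, for the corresponding sums. On the range of $\Pi_{<c}$ we have $\sH\ge\frac12q^{2c-2}$. By \eqref{upper}, $\Pi_{<c}v=O(q)\|v\|$ for $v\in V_{\ge c}$. Since the dimensions agree, $\Pi_{\ge c}$ is within $O(q)$ of the orthogonal projection onto $V_{\ge c}$. On the other hand, $\sU(V_{\ge c})$ is supported in $\{\ell\ge c\}$. So $V_{\ge c}$ is within $O(q)$ of the span of the $v_b\in V$ with $\ell(b)\ge c$, which has the same dimension. By (a), $\Pi_{\ge c}$ is within $O(q)$ of the coordinate projection onto this span. As $\Pi_c=\Pi_{\ge c}-\Pi_{\ge c+1}$, this proves (c).
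\end{proof}

\subsection{Angle Variables}

We keep the notation of the last proof. Let $1_c$, $1_{\le c}$ and $1_{>c}$ denote restriction of functions to the sets $\{\ell=c\}$, $\{\ell\le c\}$ and $\{\ell>c\}$.

\begin{Lem}\label{polar}
On every weight space, the operator $\sN=q^\ell\sU\sH^{-1/2}$ satisfies $1_c\sN=1_c\sU+O(q)$.
\end{Lem}

\begin{proof}
By (b), $q^c\sH^{-1/2}\Pi_{\le c}=\Pi_c+O(q)$. By (c), $1_c\sU\Pi_c=1_c\sU+O(q)$. Also $\|1_{>c}\,q^{\ell-c}\|\le q$ on functions supported on $\{|g|=\beta\}$. Therefore
\[
1_c\sN\Pi_{\le c}=1_c\sU+O(q),\qquad 1_{>c}\sN\Pi_{\le c}=O(q).
\]
It remains to show that $1_{\le c}\sN\Pi_{>c}=O(q)$.

By \eqref{form}, $\sN^*\sN=1+O(q^2)$. So the self-adjoint operator $T=\sN^*1_{\le c}\sN$ satisfies $T\Pi_{\le c}=\Pi_{\le c}+O(q)$. It vanishes on $\sH^{1/2}V_{\ge c+1}$, so its rank is at most the rank of $\Pi_{\le c}$. Hence the range of $T$ equals the range of $T\Pi_{\le c}$, and is within $O(q)$ of the range of $\Pi_{\le c}$. Passing to orthogonal complements, the kernel of $1_{\le c}\sN$ is within $O(q)$ of the range of $\Pi_{>c}$. Since $\|\sN\|\le2$, the claim follows.
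\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(d)]
Let $b\in B(\lambda)$, $c=\ell(b)$ and $h=\gamma(b)+g_k$. Note that $\ell(h)=c$. Let $a_0$ be the orthogonal projection of $e_b$ onto $A_{\ge c}$. By Proposition \ref{support}, $a_0=e_b+O(q)$ and $\sW a_0=f_0+f_1$, where $f_0=X^{\gamma(b)}+O(q)$ is supported in $\{\ell=c\}$, and $f_1=O(q)$ is supported in $\{\ell>c\}$. Put $a_j=q^{-jc}x^ja_0$. Then $\sW a_j=S^j(f_0+q^{j(\ell-c)}f_1)$, so that
\begin{equation}\label{aj}
\|a_j\|^2=\|f_0\|^2+O(q^2)\quad(j=0,1,2),\qquad \sW a_2=SX^h+O(q).
\end{equation}

Let $a$ range over $A_{|b|+|x|}$. By Lemma \ref{wick},
\[
|\langle xa_0,a\rangle|\le\|a_0\|\,\|x^*a\|\le\|a_0\|\,\|xa\|.
\]
So there is a vector $a^\sharp\in A$ with $\|a^\sharp\|\le\|a_0\|$ and $\langle xa_0,a\rangle=\langle a^\sharp,xa\rangle$ for all such $a$. Taking $a=a_1$ gives $\langle a^\sharp,a_2\rangle=\|a_1\|^2$. By \eqref{aj},
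\[
\|a^\sharp-a_2\|^2\le\|a_0\|^2-2\|a_1\|^2+\|a_2\|^2=O(q^2).
\]
Since $\sW(xa)=Sq^\ell\sW a$, we conclude that
\[
\langle xa_0,a\rangle=\langle\sW a_2,\sW(xa)\rangle+O(q)\|xa\|=(q^\ell\sW a)(h)+O(q)\|xa\| .
\]

Now let $w\in V_\lambda$ be a unit vector of weight $\lambda-|b|-|x|$, and take $a=\iota\sH^{-1/2}w$. By \eqref{form}, $\|xa\|\le2$. The left-hand side above equals $\langle\Theta_k\pi a_0,w\rangle$. As $\pi a_0=v_b+O(q)$ and $\|\Theta_k\|\le1$, Lemma \ref{polar} gives
\[
\langle\Theta_kv_b,w\rangle=(\sN w)(h)+O(q)=(\sU w)(h)+O(q).
\]
If $h=\gamma(b')$ with $b'\in B(\lambda)$, then $(\sU w)(h)=\langle v_{b'},w\rangle+O(q)$. Otherwise $(\sU w)(h)=O(q)$. By Proposition \ref{lattice}, the first case occurs exactly when $\xi(b)+\delta_k\in\Lambda_\lambda$, and then $\xi(b')=\xi(b)+\delta_k$. This proves (d).
\end{proof}

\subsection{The Crystal Limit}

Theorem \ref{main} determines the Langlands dual cone from the operators $\sH_k$ alone.

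\begin{Cor}
Let $\xi\in\R^I$, and form the product $\prod_{k\in I}\Pi_{k,\xi_k}$ on $V_\lambda$ in any order. If $\psi(\xi)$ is a point of $\mathcal C^{G^\vee}$ with highest weight $\lambda$, the product is within $O(q)$ of the orthogonal projection onto $\R v_\xi$. Otherwise it is $O(q)$.
\end{Cor}

\begin{proof}
Multiply the estimates (c), and use (a) and Proposition \ref{lattice}.
\end{proof}

\begin{Cor}
Fix $\lambda$, and identify $V_\lambda$ with $\ell^2(\Lambda_\lambda)$ by sending the normalized canonical basis vector labeled by $\psi(\xi)$ to the delta function at $\xi$. As $q\to0$, the operator $\widehat\xi_k$ converges to multiplication by $\xi_k$, and $\Theta_j$ converges to translation by $\delta_j$, truncated to $\Lambda_\lambda$. In particular, the limits of the $\widehat\xi_k$ commute and have simple joint spectrum $\Lambda_\lambda$, and in the limit
\[
[\widehat\xi_k,\Theta_j]=-\{\xi_k,\varphi_j\}\,\Theta_j .
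\]
\end{Cor}

\begin{proof}
By (b), $\widehat\xi_k=\sum_cc\,\Pi_{k,c}+O(q^2)$. The sum is finite and $\dim V_\lambda$ is fixed, so the claims follow from (c), (d) and the last sentence of Theorem \ref{main}.
\end{proof}

\appendix
\section{Examples: \texorpdfstring{$\SU(2)$ and $\SU(3)$}{SU(2) and SU(3)}}\label{s:ex}

In both examples the roots have squared length $2$.

Let $K=\SU(2)$ and $\lambda=n\omega$. Then $\widehat\Delta_1=\theta$ and $\sH_1=\theta\theta^*+(1-q^2)K_{-\alpha}$. The eigenvalue of $\sH_1$ on $F^j\eta_\lambda$ is
\[
q^{-n}\big(1-q^{2j+2}-q^{2(n-j)+2}+q^{2n+2}\big),\qquad 0\le j\le n,
\]
in agreement with $\xi_1=-n/2$. For $j=0$ it equals $q^{-n}(1-q^2)$. So the order $q^2$ in Theorem \ref{main}(b) is optimal. The same value shows that the ratio of an eigenvalue to its Bohr-Sommerfeld value is not bounded away from zero as $q\to1$.

Let $K=\SU(3)$, $\ii=(2,1,2)$ and $k=2$. Then $\Delta_2$ is the lower left matrix entry, $2\kappa_2=\omega_1-\omega_2$, and
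\[
x_2=\frac{q^{1/2}(\theta_1\theta_2-q\,\theta_2\theta_1)}{1-q^2},\qquad
\sH(x_2)=x_2x_2^*+(1-q^2)\big(q^{-1}\theta_2K_{-\alpha_1}\theta_2^*+K_{-\alpha_1-\alpha_2}\big).
\]
Take $\lambda=\omega_1$, with the orthonormal basis $\eta_\lambda,\ F_1\eta_\lambda,\ F_2F_1\eta_\lambda$. In this basis $\sH(x_2)=(1-q^2)\operatorname{diag}(q^{-1},1,q^{-1})$. Hence $\sH_2$ is the scalar $q^{-2/3}(1-q^2)$, in agreement with $\xi_2=(\lambda,w_0\omega_1)=-1/3$. The Lusztig data of $B(\lambda)$ are $(0,0,0)$, $(0,0,1)$ and $(1,0,1)$. Since $g_2=(0,1,0)$, the point $\xi^\lambda+\delta_2$ lies outside the cone, and
\[
\Theta_2\eta_\lambda=-q\sqrt{1-q^2}\;F_2F_1\eta_\lambda .
\]
So the order $q$ in Theorem \ref{main}(d) is optimal as well.

\end{document}
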